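# The Grundy Number of Interval Graphs Is NP-Hard, Even with Two Lengths

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Grundy number of a graph is the largest number of colors that the First-Fit heuristic can be made to use on it. First-Fit has been analyzed on interval graphs since the 1980s, but the complexity of computing their Grundy number has remained open. We prove that the problem is NP-complete. This holds even if the intervals have only two lengths, with a ratio arbitrarily close to one, and if we only ask whether the trivial upper bound $\Delta+1$ is attained. The reduction is from MaxCut and adapts the copy and transposition gadgets that Disser, Klimm and Lübbecke devised for scheduling on a path. We also give a simple dynamic program for interval graphs of bounded clique number.

## 1 Introduction

Channels, memory cells or machines often have to be assigned to requests that each occupy an interval of time, such that overlapping requests receive different resources. When requests are revealed in an arbitrary order, the standard rule is *First-Fit*: each request gets the smallest color not yet used by an overlapping request. Sorting by left endpoints makes this rule optimal, but other orders can be much worse. For example, four intervals that form a path receive three colors if the two outer ones come first.

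Formally, the *Grundy number* $\Gamma(G)$ of a graph $G$ is the maximum, over all vertex orders, of the number of colors used by First-Fit. Fig. 1 shows how an adversary can use far more colors than the size of the largest clique. We ask whether the worst order for a given set of intervals can be found efficiently.

```
                    6
                         5
               4              4
          3              3         3
     2         2              2         2
1         1              1         1         1
L'1  L'2  L'3  L'4 apex  L5   L4   L3   L2   L1
```

*Figure 1: A double staircase with its colors. Each column is a clique. A vertex is also adjacent to the smaller numbers in the next column away from the apex, and the apex is adjacent to both neighboring columns.*

#### Our results.

Table 1 places our results among the known ones. We show that computing the Grundy number of an interval graph is NP-hard, even with two almost equal interval lengths (Section 3). The same holds for the weak Grundy number. In the other direction, we give a dynamic program that is polynomial for every fixed clique number $\omega$, with a dependence of $\omega^{O(\omega)}$ (Section 4).

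The reduction builds on an idea of Disser, Klimm and Lübbecke [8]. To encode MaxCut on a path, where only neighbors interact, they repeat a two-state gadget for each vertex many times along the path. Copy gadgets keep the repetitions synchronized, and transposition gadgets reorder them until an edge gadget can link two of them locally. We carry this scheme over to colorings. The obstacle is that in scheduling every gadget contributes to the objective, whereas First-Fit needs only one vertex of high color and may ignore distant gadgets. We overcome this with a staircase as in Fig. 1, in which the highest color depends on every gadget along the line.

| Graph class | Grundy number |
|---|---|
| trees, bounded treewidth | polynomial [13, 20] |
| chordal graphs | NP-complete [19] |
| interval graphs | **NP-complete** [Thm. 1] |
| two lengths of ratio at most $1+\varepsilon$ | **NP-complete** [Thm. 1] |
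| interval graphs of clique number $\omega$ | time $\omega^{O(\omega)}n^{O(1)}$ [Thm. 2] |

*Table 1: Complexity of the Grundy number.*

#### Significance.

Interval graphs are the classical setting for the analysis of First-Fit, and their chromatic number is found by a greedy sweep. To the best of our knowledge, neither a polynomial algorithm nor a hardness proof was known for their Grundy number; see [1, 4] for overviews of the known cases. Our result shows that hardness does not require deeply nested intervals, since a slight difference between two lengths suffices. We do not settle the case of a single length, that is, unit interval graphs.

#### Related work.

Christen and Selkow [6] initiated the study of the Grundy number of graphs. Computing it is NP-hard for complements of bipartite graphs (Zaker [21]), for bipartite graphs (Havet and Sampaio [12]) and for chordal graphs (Sampaio [19]). Hedetniemi et al. [13] gave a linear algorithm for trees, and Telle and Proskurowski [20] a polynomial one for bounded treewidth. Bonnet et al. [4], Aboulker et al. [1] and Belmonte et al. [3] studied the parameterized complexity. Half graphs, which also join our consecutive cliques, are used in [1] to propagate colors.

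For interval graphs, Kierstead [14] proved $\Gamma=O(\omega)$, and Narayanaswamy and Subhash Babu [18] proved $\Gamma\le 8\omega$. Kierstead, Smith and Trotter [16] showed that the factor cannot be smaller than 5. For unit intervals the tight bound is $2\omega-1$, due to Chrobak and Ślusarek [7].

Treating colors as tokens that are permuted along a line goes back to Garey et al. [10], who used it for coloring circular arcs. Marx [17] proved a related hardness result for precoloring extension on unit interval graphs. In these problems every vertex must receive one of few colors, a constraint that is absent here. Barsukov and Roy [2] used switch gadgets to show that MaxCut is hard for intervals of two lengths.

## 2 Preliminaries

A *weak Grundy coloring* [15] of a graph $G$ is a map $\varphi$ from the vertices to the positive integers such that every vertex $x$ has a neighbor of color $c$ for each $c<\varphi(x)$. It is a *Grundy coloring* if, in addition, adjacent vertices have different colors. First-Fit always produces a Grundy coloring, and it produces any given one if the vertices are presented by increasing color. Let $\Gamma(G)$ and $\Gamma_w(G)$ be the largest color in any Grundy coloring and any weak Grundy coloring, respectively. With $\Delta(G)$ the maximum degree,
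$$\Gamma(G)\le\Gamma_w(G)\le\Delta(G)+1 .$$
We identify intervals with the vertices of their intersection graph, and we write $N[x]$ for the closed neighborhood of $x$.

We use an intermediate *routing problem*. There are $K$ tracks and $K$ tokens, and token $i$ starts on track $i$. We are given nonempty sets $X_1,\dots,X_m\subseteq\{1,\dots,K\}$, called *switches*, and a number $R$ with $1\le R\le K/2$. In step $j$, the tokens on the tracks of $X_j$ may be permuted arbitrarily. The instance is *feasible* if, after step $m$, token $i$ can be on track $R+i$ for all $i\le R$. We call these $R$ tokens *marked*.

The proofs for Sections 3 and 4 are given in the appendix.

## 3 Hardness of the Grundy number

**Theorem 1.** *For every fixed $\varepsilon>0$, it is NP-complete to decide whether an interval graph $G$ satisfies $\Gamma(G)=\Delta(G)+1$. This holds even if $G$ is given by intervals of only two lengths whose ratio is at most $1+\varepsilon$.*

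We reduce from MaxCut, which asks whether a graph has a cut with at least $b$ edges and is NP-complete [11]. We first express MaxCut as a routing problem. A *vertex gadget* is a pair of tracks, one of which holds a marked token. An *edge gadget* lets another token pass through two vertex gadgets if they are in different states.

We then embed the routing problem into a double staircase. A single interval, the *apex*, has a neighborhood that must contain each color exactly once. This determines the colors next to the apex, and these in turn determine the colors further out. Tracks become sequences of intervals, one in every second clique, and tokens become the colors $1,3,\dots,2K-1$.

A *copy gadget* is an interval of high color, called a probe, that meets exactly one interval of each track. Since a probe needs all token colors in its neighborhood, staggered probes force each token to stay on its track. Tracks that no probe separates may exchange their tokens. To apply a switch, we thus have to make its tracks consecutive. This is the task of the *transposition gadget*, in which slightly longer intervals let some tracks overtake the others. At the far end, we test the final position of the marked tokens by limiting the number of even colors that their tracks can see.

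One direction of the proof constructs a Grundy coloring, and the other only assumes a weak one. This gives the following consequence.

**Corollary 1.** *Computing $\Gamma$ and computing $\Gamma_w$ are both NP-hard on interval graphs without an induced $K_{1,4}$.*

## 4 A dynamic program for bounded clique number

The graphs of Theorem 1 have large cliques, and this is unavoidable unless P = NP. Tractability for bounded clique number already follows from [20]. On intervals, a direct sweep gives the following bound.

**Theorem 2.** *The Grundy number of an interval graph with $n$ vertices and clique number $\omega$ can be computed in time $\omega^{O(\omega)}n^{O(1)}$.*

The reason is that, among the intervals containing the sweep point, those that have already met a given color form a prefix in the order of left endpoints.

## A Proofs of Section 3: Hardness of the Grundy number

#### Vertex and edge gadgets.

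The routing problem is a variant of the word problem of Garey et al. [10], so its hardness is not new. We derive the form we need from MaxCut, using two parallel tracks per vertex in the manner of Even, Itai and Shamir [9]. Viewing sequences of disjoint intervals as routes is classical [5].

Let the MaxCut instance have vertices $1,\dots,n$, edge set $E$ and bound $1\le b\le|E|$. We introduce the following tracks and marked tokens.

- Each vertex $v$ has tracks $v^0,v^1$, and a *vertex token* that must go from $v^0$ to $v^1$.
- Each edge $e$ has tracks $s_e^0,s_e^1,s_e^2,t_e^0,t_e^1,t_e^2,r_e^0,r_e^1$ and a further track $z_e$, its *lane*. An *edge token* must go from $s_e^0$ to $t_e^0$.
- For $i=1,\dots,b$, there are tracks $\alpha_i,\beta_i$, and a *counter* that must go from $\alpha_i$ to $\beta_i$.

All these start and target tracks are distinct. We can therefore number the tracks so that the $i$-th marked token must go from track $i$ to track $R+i$. The switches come in three phases.

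1. The *opening* has the switch $\{v^0,v^1\}$ for each $v$, the switch $\{s_e^0,s_e^1,s_e^2\}$ for each $e$, and one switch consisting of all lanes and all $\alpha_i$.
2. The *middle phase* treats the edges one after another. The gadget of $e=\{u,v\}$ with $u<v$ consists of the switches
$$\{s_e^\gamma,u^\gamma\},\quad\{u^\gamma,r_e^\gamma\},\quad\{r_e^\gamma,v^{1-\gamma}\},\quad\{v^{1-\gamma},t_e^\gamma\}$$
for $\gamma=0$ and then for $\gamma=1$, followed by $\{s_e^2,z_e\}$ and $\{z_e,t_e^2\}$.
3. The *closing* has the switch $\{v^0,v^1\}$ for each $v$, the switch $\{t_e^0,t_e^1,t_e^2\}$ for each $e$, and one switch consisting of all lanes and all $\beta_i$.

**Lemma 1.** *The routing instance is feasible if and only if there is a cut with at least $b$ edges.*

*Proof.* Suppose that $f:\{1,\dots,n\}\to\{0,1\}$ cuts at least $b$ edges. In the opening, put the token of $v$ on $v^{f(v)}$ and the counters on the lanes of $b$ cut edges. If the lane of $e$ holds no counter, send the token of $e$ along $s_e^2,z_e,t_e^2$. Otherwise let $\gamma=f(v)=1-f(u)$, and send it along $s_e^\gamma,u^\gamma,r_e^\gamma,v^{1-\gamma},t_e^\gamma$. In the middle phase, these moves displace only unmarked tokens. The closing then brings all marked tokens to their targets.

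Conversely, consider a feasible routing. A token that leaves the tracks of a vertex in the middle phase moves to some $s_e^\gamma$, $t_e^\gamma$ or $r_e^\gamma$. From there, it can enter a vertex track again only via $r_e^\gamma$, and only by passing from the smaller endpoint of $e$ to the larger one. Hence it never returns. The token of $v$ therefore stays on one track $v^{f(v)}$ throughout the middle phase. Likewise, each counter is on a lane after the opening and stays there, since no $\beta_i$ can be reached from $s_e^2$ or $t_e^2$.

Let $e=\{u,v\}$, $u<v$, be one of the $b$ edges whose lane holds a counter. The token of $e$ enters its gadget on one of $s_e^0,s_e^1,s_e^2$ and must leave it on one of $t_e^0,t_e^1,t_e^2$. As it cannot use $z_e$, it visits $u^\gamma$ and $v^{1-\gamma}$ for some $\gamma$. These tracks hold no vertex token, so $f(u)=1-\gamma$ and $f(v)=\gamma$. Thus $f$ cuts $e$. ∎

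#### Layers.

Fix a routing instance, and set
$$\delta=4K,\qquad g=2K+4m+3,\qquad h=3(g+K+1),\qquad k=h+K+1 .$$
Each interval other than the apex belongs to one of the *classes* $1,\dots,h$. Class $c$ has a *palette* $P_c$ and a *standard height* $\eta(c)$:

| Class $c$ | Name | Palette $P_c$ | Height $\eta(c)$ |
|---|---|---|---|
| $1,3,\dots,2K-1$ | track | $\{c\}$ | $c+1-\delta$ |
| $2,4,\dots,2K$ | gauge | $\{c\}$ | $c+1-\delta$ |
| $2K+1$ | guard | $\{2K+1\}$ | $0$ |
| $2K+2$ | probe | $\{2K+2,\dots,3K+2\}$ | $1$ |
| $2K+3,\dots,h$ | spine | $\{c+K\}$ | $(m+2)\delta+c+1$ |

The palettes partition $\{1,\dots,k-1\}$ in increasing order. The function $\eta$ is increasing, and it is negative on tracks and gauges.

For $p=1,\dots,h$, the *layer* $L_p$ contains $|P_c|$ intervals of each class $c\le p$ with $c\equiv p \pmod 2$. For $p\le h-1$, the layer $L'_p$ has the same composition. From left to right, the order is
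$$L'_1,\dots,L'_{h-1},\ x^*,\ L_h,\dots,L_1,$$
where $x^*$ is the apex. The *next* layer is the neighboring one further from the apex, and the *previous* layer is the one closer to it. We treat the apex as a layer of class $h+1$ that is previous to both $L_h$ and $L'_{h-1}$. Let $y^*$ be the interval of class $h$ in $L_h$.

Every interval $x\ne x^*$ has a *start height* $\lambda(x)$ and an *end height* $\rho(x)$. The graph $G$ is defined by three rules, and it has no other edges.

- Each layer is a clique.
- The apex is adjacent to all of $L_h\cup L'_{h-1}$.
- An interval $x\ne x^*$ is adjacent to an interval $y$ of the next layer if and only if $\lambda(y)<\rho(x)$.

Both heights of an interval of class $c$ equal $\eta(c)$, with the three exceptions (H1)–(H3) below. None of them affects the layers $L'_p$.

#### Transposition and copy gadgets.

Write $W_a=L_{g-2a}$ for $0\le a\le 2m+1$, and $Z_a=L_{g-2a-1}$ for $0\le a\le 2m$. These layers appear in the order $W_0,Z_0,W_1,\dots,Z_{2m},W_{2m+1}$, and $W_{2m+1}=L_{2K+1}$. In $W_a$, let $w_a^0$ be the guard, and let $w_a^i$ be the interval of class $2i-1$ for $1\le i\le K$. We regard the guard as lying on an additional track $0$.

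**(H1)** The tracks with a long interval in $W_a$ form the set $Y_a$, where
$$Y_0=\{1,\dots,K\},\qquad Y_{2j-1}=X_j,\qquad Y_{2j}=\{0,\dots,K\}\setminus X_j\quad(1\le j\le m),$$
$$Y_{2m+1}=\{0,\dots,K\}\setminus\{R+1,\dots,2R\}.$$
Start with the standard heights $\sigma_0(0)=0$ and $\sigma_0(i)=2i-\delta$ for $i\ge1$. Let $\sigma_{a+1}(i)=\sigma_a(i)+\delta$ if $i\in Y_a$, and $\sigma_{a+1}(i)=\sigma_a(i)$ otherwise. Set
$$\lambda(w_a^i)=\sigma_a(i),\qquad \rho(w_a^i)=\sigma_{a+1}(i).$$

Then $\sigma_{2j-1}(i)=(j-1)\delta+2i$ for $0\le i\le K$ and $1\le j\le m+1$. Under $\sigma_{2j}$, the tracks of $X_j$ lie above all other tracks.

**(H2)** For $a\le 2m$, partition $\{0,\dots,K\}$ into the *blocks* of $Z_a$. If $a=2j-1$, then $X_j$ is one block and the other blocks are singletons. For even $a$, all blocks are singletons. Number the probes of $Z_a$ by $0,\dots,K$. Both heights of probe $i$ equal $1+\max_{i'\in B}\sigma_{a+1}(i')$, where $B$ is the block containing $i$.

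**(H3)** In each layer $L_p$ with $p\le 2K$, both heights of the interval of class $c$ equal $m\delta+2R+c+1$.

Table 2 gives an example.

| Track $i$ | 0 | 1 | 2 | 3 |
|---|---|---|---|---|
| $\sigma_1(i)$ | 0 | 2 | 4 | 6 |
| $\sigma_2(i)$ | 0 | 14 | 4 | 18 |
| probe $i$ of $Z_1$ | 1 | 19 | 5 | 19 |
| $\sigma_3(i)$ | 12 | 14 | 16 | 18 |
| probe $i$ of $Z_2$ | 13 | 15 | 17 | 19 |

*Table 2: Heights for $K=3$, $\delta=12$ and $X_1=\{1,3\}$. Tracks 1 and 3 overtake track 2, and no probe of $Z_1$ separates them. Then the original order is restored.*

Call an interval of class $c$ *regular* if its neighbors in the next layer are exactly those of class less than $c$, and its neighbors in the previous layer are exactly those of class greater than $c$. We record four facts that follow from the definitions.

- **(F1)** All intervals in the layers $L'_p$, and in the layers $L_p$ with $p>g$, are regular. So are all spine intervals, because every modified height is below $(m+2)\delta$.
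- **(F2)** For $1\le a\le 2m+1$, all heights $\sigma_a(i)$ are nonnegative, and $\sigma_a(0)$ is the smallest of them. Hence, for $a\le 2m$, the gauges of $Z_a$ are adjacent to all of $W_a$ and to no interval of $W_{a+1}$. The guard $w_a^0$ is adjacent to no probe or spine interval of $Z_a$.
- **(F3)** Let $B_1,B_2,\dots$ be the blocks of $Z_a$ by increasing height. A probe with index in $B_r$ is adjacent to $w_{a+1}^i$ precisely for $i\in B_1\cup\dots\cup B_r$, and to $w_a^i$ precisely for the other $i$. It is adjacent to no spine interval of $W_{a+1}$.
- **(F4)** For $1\le i\le R$, the interval $w_{2m+1}^{R+i}$ has end height $m\delta+2R+2i$. Its neighbors in $L_{2K}$ are therefore the gauges of classes $2,4,\dots,2i-2$. Every other interval of $W_{2m+1}$ has end height at least $(m+1)\delta>m\delta+2R+2K+1$ and is adjacent to all of $L_{2K}$.

**Lemma 2.** *The graph $G$ has polynomial size and a representation by intervals of two lengths with ratio at most $1+\varepsilon$. The intervals $x^*$ and $y^*$ have degree $k-1$, and all others have degree at most $k-2$.*

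*Proof.* There are $2h$ layers, each with at most $h+K$ intervals. Choose a multiple $M$ of 4 with $M\ge\delta/\varepsilon$ such that all heights lie in $(-M/4,M/4)$. Represent $x^*$ by $[-M/2,M/2]$. With $o_p=(h-p)M+M/4$, represent $x\in L_p$ by
$$[\,o_p+\lambda(x),\ o_p+M+\rho(x)\,].$$
For $L'_p$, use the same formula with $o_p-M$ in place of $o_p$, and reflect at $0$.

All lengths are $M$ or $M+\delta$. The intervals of a layer share a point, and layers that are not consecutive are disjoint. The apex meets exactly $L_h\cup L'_{h-1}$. Heights are even in odd classes and odd in even classes, so consecutive layers have no ties. Thus $x$ meets an interval $y$ of the next layer exactly if $\lambda(y)<\rho(x)$.

For the degrees, consider first $x\in L_p$ with $p\le g$. Then $N[x]$ lies in three layers of size at most $g+K+1$ each, so $|N[x]|\le h\le k-1$.

Every other $x\ne x^*$ is regular, so $N[x]$ meets each class in at most one layer. The classes $1,\dots,h+1$ have total size $k$, so $|N[x]|\le k-1$ whenever $N[x]$ misses a class. It misses class $h+1$ if $x\notin L_h\cup L'_{h-1}$, class $h$ if $x\in L'_{h-1}$, and class $h-1$ if $x\in L_h\setminus\{y^*\}$. Finally, $N[x^*]$ and $N[y^*]$ contain every class in full. ∎

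#### The apex.

For Lemmas 3 to 6, let $\varphi$ be a weak Grundy coloring of $G$ that uses color $k$. We repeatedly apply the following counting argument.

> $(*)$ Suppose that all colors of a set $S$ are smaller than $\varphi(x)$, and that all neighbors of $x$ with a color in $S$ belong to a set $U$ with $|U|=|S|$. Then $U$ carries each color of $S$ exactly once.

A layer is *sorted* if each class $c\le h-1$ in it carries exactly the colors $P_c$.

**Lemma 3.** *We have $\{\varphi(x^*),\varphi(y^*)\}=\{k-1,k\}$, and the layers $L_h$ and $L'_{h-1}$ are sorted.*

*Proof.* An interval of color $k$ has degree at least $k-1$. So has its neighbor of color $k-1$, which has $k-2$ further neighbors of smaller colors. By Lemma 2, these two intervals are $x^*$ and $y^*$. It follows that the $k$ intervals of $N[x^*]$ carry each color exactly once.

Call $L_h$ and $L'_{h-1}$ the two *sides*. Let $x$ be an interval of class $c$ on one side, and let $n_c$ be the number of intervals of class less than $c$ on the other side. By (F1), $x$ has exactly $n_c$ neighbors outside $N[x^*]$. Suppose that $y$ is on the other side and $\varphi(y)<\varphi(x)$. Then $y$ is not adjacent to $x$, and its color is unique in $N[x^*]$. Hence this color must appear on one of these $n_c$ neighbors. So at most $n_c$ intervals on the other side have a smaller color than $x$.

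We claim that $x$ has a smaller color than every interval of greater class on the other side, and we use induction on $c$. By the induction hypothesis, the $n_c$ intervals of smaller class on the other side all have smaller colors than $x$. By the bound above, there is no further such interval, which proves the claim.

Consecutive classes lie on opposite sides. Hence the colors $1,\dots,k-2$ are distributed over the classes $1,\dots,h-1$ in increasing order. ∎

**Lemma 4.** *The layers $L_{h-1},\dots,L_g$ are sorted.*

*Proof.* We show that class $c$ in $L_p$ carries $P_c$, by induction on decreasing $p$ and, for fixed $p$, on increasing $c$. Let $x$ be an interval of class $c+1$ in $L_{p+1}$. It is regular, and its color exceeds all colors in $P_c$. Its neighbors in its own layer and in the previous layer belong to classes other than $c$ and have no color in $P_c$. Its neighbors in $L_p$ have classes at most $c$, and those of class less than $c$ have smaller colors by induction. Now $(*)$ applies. ∎

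#### Synchronizing the layers.

A layer is *consistent* if it becomes sorted after permuting the colors among its track intervals, or among its gauges. Here the guard does not count as a track interval.

**Lemma 5.** *The layers $W_0,Z_0,\dots,Z_{2m},W_{2m+1}$ are consistent. For each $a\le 2m$ and each block $B$ of $Z_a$,*
$$\{\varphi(w_{a+1}^i):i\in B\}=\{\varphi(w_a^i):i\in B\}.\tag{1}$$

*Proof.* By Lemma 4, $W_0$ and its previous layer are sorted. Suppose that $W_a$ and its previous layer are consistent, where $a\le2m$.

We first consider $Z_a$. The guard $w_a^0$ has color $2K+1$ and needs the colors $2,4,\dots,2K$. They do not occur in $W_a$. In the previous layer they occur only on gauges, which have negative height and are not adjacent to $w_a^0$, since $\lambda(w_a^0)\ge0$. By (F2), the only other neighbors of $w_a^0$ are the $K$ gauges of $Z_a$. By $(*)$, these carry the colors $2,4,\dots,2K$.

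Next take the classes $c\ge 2K+2$ of $Z_a$ in increasing order. The interval of class $c+1$ in $W_a$ is a spine interval and hence regular. The argument of Lemma 4 shows that class $c$ carries $P_c$. Thus $Z_a$ is consistent.

We now consider $W_{a+1}$. A probe of $Z_a$ with index in $B_r$ has a color greater than $2K+1$, so it needs the colors $1,3,\dots,2K+1$. These colors do not occur in $Z_a$, and in $W_a$ they occur exactly once each, on $w_a^0,\dots,w_a^K$. Let $I=B_1\cup\dots\cup B_r$. By (F3), the probe can obtain the colors $\{\varphi(w_a^i):i\in I\}$ only from the intervals $w_{a+1}^i$ with $i\in I$. By $(*)$, these intervals carry exactly those colors. Comparing consecutive values of $r$ gives (1).

Since $\{0\}$ is always a block, the guard $w_{a+1}^0$ has color $2K+1$. Finally, the argument of Lemma 4 applies to the spine classes of $W_{a+1}$ in increasing order. Thus $W_{a+1}$ is consistent. ∎

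#### The exit.

**Lemma 6.** *For $1\le i\le R$, we have $\varphi(w_{2m+1}^{R+i})=2i-1$.*

*Proof.* By Lemma 5, the interval $x=w_{2m+1}^{R+i}$ has a color $2\tau_i-1$ with $1\le\tau_i\le K$, and the numbers $\tau_i$ are distinct. It needs $\tau_i-1$ even colors below $2K$. Its own layer has only odd colors. By (F2), its neighbors in $Z_{2m}$ are probes, whose colors are too large. By (F4), it has only $i-1$ other neighbors. Hence $\tau_i\le i$ for all $i\le R$, and distinctness gives $\tau_i=i$. ∎

#### Construction.

It remains to color the graph from a feasible routing.

**Lemma 7.** *If the routing instance is feasible, then $G$ has a Grundy coloring with $k$ colors.*

*Proof.* Fix a feasible routing. For $0\le j\le m$ and $a\in\{2j,2j+1\}$, give $w_a^i$ the color $2\tau-1$, where $\tau$ is the token on track $i$ after $j$ steps ($1\le i\le K$). Give the apex color $k$. In each layer, give every remaining class $c$ the colors $P_c$, in any order. Then $W_0$ is sorted and (1) holds.

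The colors within a layer are distinct. Layers of odd index use only palettes of odd classes, and layers of even index use only palettes of even classes. The coloring is therefore proper.

The apex sees all other colors. Any other interval $x$ finds, in its own layer, all smaller colors from palettes of its own parity. We check that it also sees the smaller colors from palettes of the opposite parity.

- If $x$ lies in some $L'_p$, lies in $L_p$ with $p>g$, or is a spine interval, then it finds them in the next layer by (F1).
- If $x$ lies in $L_p$ with $p\le2K$, then it finds them in the next layer by (H3).
- If $x=w_a^i$ with $a\le2m$, then it is adjacent to all gauges of $Z_a$ by (F2).
- If $x$ is a gauge of $Z_a$, then it is adjacent to all of $W_a$ by (F2).
- If $x$ is a probe of $Z_a$, then it sees the colors $1,3,\dots,2K+1$ by (F3) and (1).
- If $x=w_{2m+1}^{R+i}$ with $1\le i\le R$, then it has color $2i-1$ and sees $2,4,\dots,2i-2$ by (F4). All other intervals of $W_{2m+1}$ see all of $L_{2K}$. ∎

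**Theorem 1 (restated).** *For every fixed $\varepsilon>0$, it is NP-complete to decide whether an interval graph $G$ satisfies $\Gamma(G)=\Delta(G)+1$. This holds even if $G$ is given by intervals of only two lengths whose ratio is at most $1+\varepsilon$.*

*Proof.* A Grundy coloring is a certificate, so the problem is in NP. Given a MaxCut instance, construct the routing instance of Lemma 1 and from it the graph $G$. By Lemma 2, this takes polynomial time, the lengths are as required, and $\Delta(G)+1=k$.

If there is a cut with at least $b$ edges, then $\Gamma(G)=k$ by Lemmas 1 and 7.

Conversely, suppose that $\Gamma_w(G)=k$, which holds in particular if $\Gamma(G)=k$. Take a weak Grundy coloring $\varphi$ that uses color $k$. Say that token $\tau$ is on track $i$ in $W_a$ if $\varphi(w_a^i)=2\tau-1$. By Lemma 4, token $i$ is on track $i$ in $W_0$. By Lemma 5, tokens change tracks only between $W_{2j-1}$ and $W_{2j}$, and only within $X_j$. By Lemma 6, token $i$ is on track $R+i$ in $W_{2m+1}$ for all $i\le R$. The routing instance is thus feasible, and Lemma 1 yields a cut with at least $b$ edges. ∎

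*Proof of Corollary 1.* The proof above shows that $\Gamma(G)=k$ and $\Gamma_w(G)=k$ are each equivalent to the existence of the cut. An interval that meets four pairwise disjoint intervals contains the two middle ones. For $\varepsilon<1$ this is impossible, so $G$ has no induced $K_{1,4}$. ∎

## B Proofs of Section 4: A dynamic program for bounded clique number

*Proof of Theorem 2.* By [18], every Grundy coloring of an interval graph uses at most $8\omega$ colors. We may assume that all endpoints are distinct, and we process them from left to right. Let $I_1,\dots,I_r$ be the currently open intervals, ordered by left endpoint, so that $r\le\omega$.

A state consists of the colors of $I_1,\dots,I_r$ and a number $n_c\in\{0,\dots,r\}$ for each color $c\le8\omega$. It records that $I_1,\dots,I_{n_c}$ are exactly the open intervals that have color $c$ or intersect an already colored interval of color $c$. There are two transitions.

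- When an interval opens, we give it any color not used by an open interval and append it to the list. We set $n_c=r+1$ for each color $c$ that is now on an open interval.
- When $I_j$ closes, all its neighbors have been colored. We discard the state unless $n_c\ge j$ for every $c$ smaller than the color of $I_j$. We then remove $I_j$ and decrease each $n_c\ge j$ by one.

Both transitions preserve the meaning of the state. The complete sequences of transitions therefore correspond exactly to the Grundy colorings. For each state, we store the maximum, over all sequences reaching it, of the largest color used so far. The value at the end is $\Gamma(G)$. There are at most $(8\omega)^\omega(\omega+1)^{8\omega}=\omega^{O(\omega)}$ states per endpoint, which gives the running time. ∎
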